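\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{G^\circ}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title{\scshape Roundabout-transient maps have non-constant Dirichlet harmonic functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin and Georgakopoulos proved that a locally finite planar map carries a non-constant harmonic function of finite energy whenever its roundabout graph is transient. We give a short proof that uses T.~Lyons' flow criterion and the Jordan curve theorem, but no square tiling, circle packing or dual graph. The bounded degree theorem of Benjamini and Schramm is not assumed, and follows as a special case.
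\end{abstract}

\section{Introduction}

Benjamini and Schramm showed that, for planar graphs of bounded degree, transience forces the existence of a non-constant \emph{Dirichlet harmonic function}, that is, a harmonic function of finite energy. They gave one proof by circle packing \cite{BS1} and another by square tiling \cite{BS2}. The first method was later refined by Hutchcroft \cite{Hut}, and the second was recently extended to $p$-harmonic functions by Pechersky \cite{Pec}, in both cases for bounded degrees.

Without a bound on the degrees the statement fails. Carmesin and Georgakopoulos found a hypothesis that restores it, and our purpose is to give a simple proof of their theorem.

\begin{thm}[\cite{CG}]\label{main}
Every locally finite roundabout-transient planar map has a non-constant Dirichlet harmonic function, which can be chosen to be bounded.
\end{thm}

Here a \emph{planar map} $G$ is a graph drawn in the plane without crossings. Its \emph{roundabout graph} $\Gr$ is the cubic graph that results from expanding every vertex into a small cycle, on which the incident edges end at distinct points in their original cyclic order. The map is \emph{roundabout-transient} when $\Gr$ is transient. Nothing is assumed about the faces or the ends of $G$, or about accumulation points of the drawing.

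The next two statements are also due to Carmesin and Georgakopoulos. The first gives their paper its title, and the second contains the theorem of Benjamini and Schramm.

\begin{cor}[\cite{CG}]\label{nonam}
A simple, locally finite, non-amenable planar graph has a non-constant bounded Dirichlet harmonic function. In particular, it does not have the Liouville property.
\end{cor}

\begin{cor}[\cite{CG}]\label{weighted}
The same conclusion holds for every locally finite planar graph carrying a unit flow $f$ from a vertex with
\[
\sum_{vw\in E}\bigl(\deg(v)^2+\deg(w)^2\bigr)f(vw)^2<\infty .
\]
\end{cor}

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{CG}. It takes the square tiling of the medial graph, cuts four flows out of it along suitable meridians, and joins them in pairs, after a contraction, so that they cross exactly once. Duality then turns one pair into a potential. Further arguments deal with graphs that have no square tiling and with graphs whose dual is not locally finite.

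\medskip
Our proof runs as follows. Send a unit flow of finite energy to infinity through $\Gr$. If a non-integer amount of it crosses some finite cut of $G$, then flow escapes on both sides of the cut, and the theorem is easy. Otherwise the flow has a stream function with values in $\R/\Z$. Informally, this is a function on the faces of $\Gr$ that jumps across each edge by the flow in that edge. \emph{The island in the middle of a roundabout is one of these faces.} Hence every vertex of $G$ receives an angle, and Lipschitz functions of this angle have finite energy on $G$ itself. The parts of the flow with angles near $0$ and near $1/2$ are two flows to infinity in $G$, each given by a one-line formula. A Lipschitz function of the angle tells them apart, and this produces the harmonic function.

\medskip
Several ingredients come from earlier work. For the electrical current, the stream function is the horizontal coordinate of the square tilings of Brooks, Smith, Stone and Tutte \cite{BSST} and of \cite{BS2}, where Lipschitz functions of that coordinate are also used; see also \cite[Chapter~9]{LP}. Slicing the current by this coordinate is the meridian technique of Georgakopoulos \cite{Geo}, which is used in \cite{CG}; a formula for a single slice in a finite graph appears in \cite[(2.4)]{Pec}. Lemma~\ref{crit} is a form of a criterion of Carmesin \cite{Car}. We prove everything that we need from these sources.

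The simplification has two causes. Reading the angle on the islands gives the required potential directly, so there is no need for the dual graph or for crossing flows. Moreover, the slices obey Kirchhoff's node law because a sum telescopes. Thus any flow of finite energy will do, and neither a tiling nor the boundary behaviour of random walk plays a part.

Section~\ref{prelim} fixes notation, and Sections~\ref{secD}--\ref{secP} contain the proof of Theorem~\ref{main}. For completeness, Sections~\ref{secN} and~\ref{secW} deduce the two corollaries, by condensed versions of the arguments in \cite{CG}.

\section{Preliminaries}\label{prelim}

\subsection{Graphs}

Graphs $G=(V,E)$ are locally finite and connected. (For a disconnected graph, work in one component and extend functions by zero.) Each edge gives rise to two opposite directed edges, called \emph{darts}. A dart $e$ has tail $e^-$, head $e^+$ and reverse $\bar e$. The \emph{cut} of a set $U\subseteq V$ consists of the darts with tail outside $U$ and head in $U$. It may be finite although $U$ and $V\setminus U$ are both infinite.

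\subsection{Plane graphs}\label{plane}

In a planar map, let $\sigma e$ be the dart that follows $e$ in the clockwise order of the darts with tail $e^-$. Let $C$ be a directed cycle with consecutive darts $e_1,\dots,e_n$, indexed modulo $n$. We say that a dart \emph{leaves $C$ to the left} if, for some $i$, it has tail $e_i^+$ and lies strictly between $\bar e_i$ and $e_{i+1}$ as we turn clockwise from $\bar e_i$.

Planarity enters the proof of Theorem~\ref{main} only through the Jordan curve theorem, in this form: among the darts with tail on $C$, those that leave $C$ to the left are exactly those drawn in one of the two components of $\R^2\setminus C$. We call that component the \emph{left side} of $C$.

\subsection{Flows and potentials}

A real function $f$ on the darts is \emph{antisymmetric} if $f(\bar e)=-f(e)$ for all $e$. For such functions put
\[
\langle f,g\rangle=\frac12\sum_e f(e)g(e),\qquad \dv f(v)=\sum_{e^-=v}f(e).
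\]
The \emph{energy} of $f$ is $\|f\|^2=\langle f,f\rangle$, and its \emph{flux} through a finite cut is the sum of $f$ over that cut. We call $f$ a \emph{flow} if $\dv f$ has finite support, and then $\sum_v\dv f(v)$ is its \emph{intensity}. It is a \emph{unit flow from $o$} if $\dv f=\one_{\{o\}}$.

A \emph{potential} is a function $u\colon V\to\R$. We write $\partial u(e)=u(e^-)-u(e^+)$. The energy of $u$ is that of $\partial u$, and $u$ is \emph{harmonic} at $v$ if $\dv\partial u(v)=0$. If $u(e^-)f(e)=0$ for all but finitely many darts $e$, then rearranging a finite sum gives
\begin{equation}\label{parts}
\langle\partial u,f\rangle=\sum_e u(e^-)f(e)=\sum_v u(v)\dv f(v).
\end{equation}

We use transience through the following classical criterion.

\begin{thm}[T.~Lyons \cite{Lyo}]\label{lyons}
A connected locally finite graph is transient if and only if it carries a unit flow of finite energy from some vertex.
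\end{thm}

\section{Dirichlet harmonic functions}\label{secD}

In this section $G$ need not be planar. The first lemma says that it suffices to find a potential of finite energy that distinguishes two flows to infinity. It is a version of \cite[Theorem~1.1]{Car}, and the pairing with a divergence free flow in its proof is also used in \cite[Section~3]{CG}.

\begin{lem}\label{crit}
Let $u\colon V\to[0,1]$ be a potential and let $f_0,f_1$ be flows of non-zero intensity, all three of finite energy. Suppose that, for $k=0,1$, we have $u(e^-)=k$ for all but finitely many darts $e$ with $f_k(e)\ne0$. Then $G$ has a non-constant bounded Dirichlet harmonic function.
\end{lem}

\begin{proof}
Fix a vertex $o$. After rescaling $f_0,f_1$ and changing them along finitely many paths starting at $o$, we may assume that both are unit flows from $o$. Applying \eqref{parts} to $u-k$ and $f_k$ gives $\langle\partial u,f_k\rangle=u(o)-k$. So $j=f_0-f_1$ satisfies
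\[
\dv j=0\qquad\text{and}\qquad\langle\partial u,j\rangle=1 .
\]

Take finite sets $V_n$ increasing to $V$, and let $h_n$ have least energy among the potentials that agree with $u$ outside $V_n$. Truncation at $0$ and $1$ does not increase energy, so such an $h_n$ exists with values in $[0,1]$. It is harmonic on $V_n$ and satisfies $\|\partial h_n\|\le\|\partial u\|$. Applying \eqref{parts} to $h_n-u$ and $j$ gives $\langle\partial h_n,j\rangle=1$.

Along a subsequence, $h_n$ converges pointwise to a harmonic function $h\colon V\to[0,1]$. As the norms $\|\partial h_n\|$ are bounded, $h$ has finite energy and $\partial h_n\to\partial h$ weakly along this subsequence. Hence $\langle\partial h,j\rangle=1$, and $h$ is not constant.
\end{proof}

The following special case is essentially \cite[Theorem~4.20]{Soa}.

\begin{cor}\label{cut}
If a unit flow $f$ of finite energy from a vertex $o$ has non-integer flux through some finite cut, then $G$ has a non-constant bounded Dirichlet harmonic function.
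\end{cor}

\begin{proof}
Suppose the cut of $U$ is finite and has flux $t\notin\Z$. Let $f_1$ and $f_0$ be the restrictions of $f$ to the edges within $U$ and within $V\setminus U$, extended by zero. They are flows of intensities $\one_U(o)+t$ and $\one_{V\setminus U}(o)-t$, neither of which is zero. Apply Lemma~\ref{crit} with $u=\one_U$.
\end{proof}

\section{Roundabout-transience and angles}\label{secR}

Let $G$ be a planar map. The vertices of $\Gr$ are the darts of $G$. Each pair $e,\bar e$ is joined by an edge, and for each dart $e$ a \emph{roundabout edge} joins $e$ to $\sigma e$. (A vertex of degree $1$ or $2$ gives a loop or a double edge. Simplifying or subdividing these has no effect on transience.)

Suppose that $\Gr$ is transient. By Theorem~\ref{lyons} it carries a unit flow of finite energy from some dart $e_*$. Let $o$ be the tail of $e_*$. For each dart $e$, let $f(e)$ be the amount flowing from $e$ to $\bar e$, let $r(e)$ be the amount flowing along the roundabout edge from $e$ to $\sigma e$, and put $\ell(e)=f(e)+r(e)$. The functions $f,r,\ell$ are square-summable, and $f$ is antisymmetric. The definition of $\ell$ and the node law at $\sigma e$ read
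\begin{equation}\label{node}
\ell(e)-r(e)=f(e),\qquad
\ell(\sigma e)-r(e)=\begin{cases}1&\text{if }\sigma e=e_*,\\0&\text{otherwise.}\end{cases}
\end{equation}
Thus, away from the source, $\ell(e)$ and $r(e)$ are the clockwise flows in the roundabout just to the left and to the right of the exit $e$. Summing \eqref{node} over the darts with a given tail shows that $f$ is a unit flow from $o$ in $G$.

The next lemma assigns an angle $a(v)$ to each vertex. We write $\equiv$ for congruence modulo $1$.

\begin{lem}\label{angle}
If $f$ has integer flux through every finite cut of $G$, then there is a function $a\colon V\to\R$ such that
\begin{equation}\label{match}
a(e^-)+\ell(e)\equiv a(e^+)+r(\bar e)\qquad\text{for every dart }e.
\end{equation}
\end{lem}

\begin{proof}
Put $\omega(e)=\ell(e)-r(\bar e)$. This function is antisymmetric, since $\omega(e)+\omega(\bar e)=f(e)+f(\bar e)=0$. It suffices to show that $\omega$ has integer sum along every directed cycle. The same then holds for closed walks, and we may define $a(v)$ as the sum of $\omega$ along any one path from $o$ to $v$.

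Let $C$ be a directed cycle with darts $e_1,\dots,e_n$, and let $L$ be the finite set of darts that leave $C$ to the left. By \eqref{node}, the sum of $f$ over the darts of $L$ with tail $e_i^+$ telescopes, modulo $1$, to $r(\bar e_i)-\ell(e_{i+1})$. Therefore
\[
\sum_{e\in L}f(e)\equiv\sum_{i=1}^n\bigl(r(\bar e_i)-\ell(e_{i+1})\bigr)=-\sum_{i=1}^n\omega(e_i).
\]
By Section~\ref{plane}, the darts of $L$ with head on $C$ come in opposite pairs, whose contributions cancel. The other darts of $L$ form the cut of the set of vertices drawn in the left side of $C$. So the first sum is the flux through a finite cut, which is an integer.
\end{proof}

It helps to picture a dart $e$ as occupying the arc of $\R/\Z$ that runs from $a(e^-)+r(e)$ to $a(e^-)+\ell(e)$. This arc has signed length $f(e)$.

\begin{eg}
Let $G$ be the binary tree with root $o$, and suppose that $f$ splits equally at every vertex. Up to a common rotation, the $2^n$ edges at level $n$ occupy the $2^n$ dyadic arcs of length $2^{-n}$.
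\end{eg}

\section{Proof of the main result}\label{secP}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $f,r,\ell$ as in Section~\ref{secR}. By Corollary~\ref{cut} we may assume that $f$ has integer flux through every finite cut, so Lemma~\ref{angle} provides a function $a$. We construct $u,f_0,f_1$ as required by Lemma~\ref{crit}.

\smallskip
\emph{The potential.} Let $\varphi\colon\R\to[0,1]$ have period $1$, be equal to $k$ on $[\frac k2-\frac15,\frac k2+\frac15]$ for $k=0,1$, and be linear in between. Put $u(v)=\varphi(a(v))$. Since $\varphi$ is periodic and $10$-Lipschitz, \eqref{match} gives
\[
|\partial u(e)|\le10\,|\ell(e)-r(\bar e)| .
\]
Hence $u$ has finite energy.

\smallskip
\emph{The two flows.} For $k=0,1$ let $I_k=[\frac k2-\frac1{10},\frac k2+\frac1{10}]+\Z$, and define $f_k$ by the oriented integral
\[
f_k(e)=\int_{a(e^-)+r(e)}^{a(e^-)+\ell(e)}\one_{I_k}(t)\,dt .
\]
By \eqref{match}, the interval of integration for $\bar e$ starts, modulo $1$, where the one for $e$ ends. Their signed lengths $f(\bar e)$ and $f(e)$ are opposite, so one is an integer translate of the other, traversed backwards. Thus $f_k$ is antisymmetric. It has finite energy because $|f_k|\le|f|$. Regrouping the limits of integration around a vertex $v$ and using \eqref{node}, we find
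\[
\dv f_k(v)=\sum_{e^-=v}\ \int_{a(v)+r(e)}^{a(v)+\ell(\sigma e)}\one_{I_k}(t)\,dt=\tfrac15\,\one_{\{o\}}(v).
\]
Indeed, the integral with $\sigma e=e_*$ is over one full period, and all the others are over intervals of length zero. So $f_k$ is a flow of intensity $1/5$.

\smallskip
Finally, $\ell$ and $r$ are square-summable, so all but finitely many darts $e$ satisfy $|\ell(e)|,|r(e)|\le1/10$. If such a dart has $f_k(e)\ne0$, then $a(e^-)$ lies within $1/10$ of $I_k$, and so $u(e^-)=k$. Lemma~\ref{crit} now completes the proof.
\end{proof}

\section{Non-amenable graphs}\label{secN}

Write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. A graph is \emph{non-amenable} if, for some $\gamma>0$, all finite $S\subseteq V$ satisfy $|N(S)|\ge\gamma|S|$. It has the \emph{Liouville property} if it has no non-constant bounded harmonic function.

We use one more standard fact (\cite{Dod}; see also \cite[Chapter~6]{LP}). A connected graph of bounded degree is transient if there is a constant $c>0$ such that at least $c|X|$ edges leave each finite vertex set $X$.

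\begin{proof}[Proof of Corollary~\ref{nonam}]
Fix a drawing of $G$. Let $X$ be a finite set of vertices of $\Gr$, that is, of darts of $G$, and let $b$ be the number of edges of $\Gr$ leaving $X$. Let $A$ be the set of tails of the darts in $X$, and let $B\subseteq A$ consist of the vertices whose whole roundabout lies in $X$.

The roundabout of each vertex of $A\setminus B$ contains an edge leaving $X$. Each vertex of $N(B)\setminus A$ is the head of a dart $e\in X$ with $\bar e\notin X$, which again gives an edge leaving $X$. All these edges are distinct, so $|A\setminus B|\le b$ and $\gamma|B|\le|N(B)|\le b$. Hence $|A|\le(1+1/\gamma)b$.

At most $b$ darts of $X$ have their head outside $A$. Since $G$ is simple and planar, Euler's formula shows that at most $6|A|$ darts have both ends in $A$. Thus $|X|\le(7+6/\gamma)b$. So $\Gr$ is transient, and Theorem~\ref{main} applies.
\end{proof}

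\section{Degree-weighted energy}\label{secW}

\begin{proof}[Proof of Corollary~\ref{weighted}]
Fix a drawing of $G$. At each vertex $v$, list the darts with tail $v$ clockwise as $e_1,\dots,e_d$. Extend $f$ to $\Gr$ by sending $r(e_i)=\sum_{m>i}f(e_m)$ along the roundabout edge from $e_i$ to $\sigma e_i$. The resulting divergence is $\dv f(v)$ at $e_1$ and zero at $e_2,\dots,e_d$, so we obtain a unit flow from a vertex of $\Gr$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^d r(e_i)^2\le\deg(v)^2\sum_{i=1}^d f(e_i)^2 .
\]
Summing over $v$ shows that this flow has finite energy. Now apply Theorems~\ref{lyons} and~\ref{main}.
\end{proof}

When the degrees are bounded, the hypothesis of Corollary~\ref{weighted} is equivalent to transience by Theorem~\ref{lyons}, and we recover the theorem of Benjamini and Schramm.

\end{document}
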